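\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}

\newcommand\eps{\varepsilon}
\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Sf{\mathbb{S}}
\newcommand\corA{\mathscr{A}}
\newcommand\calF{\mathcal{F}}
\newcommand\calH{\mathcal{H}}
\newcommand\calI{\mathcal{I}}
\newcommand\calQ{\mathcal{Q}}
\newcommand\calT{\mathcal{T}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\homm{_{\mathrm{hom}}}
\newcommand\oF{\overline{F}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Phase-field functionals at arbitrary ratios of scales]
{Homogenisation of phase-field functionals with linear growth at arbitrary ratios of scales}
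\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the almost sure $\Gamma$-limit of Ambrosio--Tortorelli functionals whose volume integrand is stationary, grows linearly, and oscillates on a scale $\delta$ unrelated to the phase-field width $\eps$. This extends a theorem of Colasanto, Focardi and Zeppieri, which treats $\delta=\eps$ under a power-like recession condition. For comparable scales we replace that condition by an integrability condition, which cannot be omitted. For $\delta\ll\eps$ we prove that homogenisation and the sharp-interface limit decouple, however slowly $\delta/\eps$ vanishes, if the medium mixes faster than every negative power of the logarithm. Ergodicity is not enough: for each such choice of scales there is a smooth ergodic medium with no $\Gamma$-limit. For $\eps\ll\delta$ we prove convergence when the recession function is equicontinuous on lattice cells. Random checkerboards are thus covered in every regime, in all dimensions $n\geq2$.
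\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the limit behaviour of the two-parameter family of functionals
\begin{equation}\label{e:intro}
\int_A v^2 f\big(\omega,\tfrac{x}{\delta},\nabla u\big)\dd x+\int_A\Big(\frac{(1-v)^2}{\eps}+\eps|\nabla v|^2\Big)\dd x ,
\end{equation}
in which $\delta$ is the size of the heterogeneities and $\eps$ is the width of the diffuse interface. The set $A\subset\R^n$, $n\ge2$, is open and bounded, $u$ takes values in $\R^N$, and the phase field $v$ takes values in $[0,1]$. The integrand $f$ is a stationary random field with
\begin{equation}\label{e:growth}
C^{-1}|\xi|\le f(\omega,y,\xi)\le C(1+|\xi|).
\end{equation}

With $|\xi|^2$ in place of $f$, \eqref{e:intro} is the approximation of the Mumford--Shah energy due to Ambrosio and Tortorelli \cite{AT}. The choice $f=|\xi|$ comes from Shah's work on image segmentation \cite{Shah}. Its $\Gamma$-limit was computed in \cite{ABS}, and vectorial anisotropic integrands were treated in \cite{AF}. Under \eqref{e:growth} both terms of \eqref{e:intro} contribute to the cost of a jump, so the limit surface energy is \emph{cohesive}. For $f=a|\xi|$ with $a$ constant, its density is $\Theta(a|[u]|)$, where
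\begin{equation}\label{e:Theta}
\Theta(s):=\min_{t\in[0,1]}\{t^2s+2(1-t)^2\}=\frac{2s}{2+s}.
\end{equation}

Stochastic homogenisation under linear growth is understood for volume energies \cite{AML,RZ} and for free-discontinuity energies \cite{CDSZ,DMD}. For \eqref{e:intro} it was established by Colasanto, Focardi and Zeppieri \cite{CFZ}, whose theorem is our starting point and, to our knowledge, the only previous homogenisation result for this model. They assume that $\delta=\eps$ and that $f$ approaches its recession function $f^\infty$ at a uniform algebraic rate:
\begin{equation}\label{e:CFZrate}
|f-f^\infty|\le C(1+f^{1-\alpha})\qquad\text{for some }\alpha\in(0,1).
\end{equation}

Since $\delta$ belongs to the medium while $\eps$ is a parameter of the regularisation, one would like to let $\ell:=\lim\eps/\delta$ be any element of $[0,\infty]$. In periodic media this has been studied for phase transitions \cite{ABC} and for superlinear Ambrosio--Tortorelli functionals \cite{BEMZ}. In random media the case $\ell=\infty$ has a specific difficulty. An interface occupies a vanishing fraction of the volume, so it may settle where the medium is atypical. Morfe and Wagner \cite{MW1,MW2} analysed this effect for Allen--Cahn energies. For the random checkerboard they prove that the two limits decouple if $\delta|\log\eps|^{1/n}/\eps\to0$. They show that the logarithm is needed when $n=1$, and they expect, but leave open, that it can be removed when $n\geq2$.

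Our main result, Theorem~\ref{t:main}, gives the almost sure $\Gamma$-limit of \eqref{e:intro} in all three regimes. Throughout, \eqref{e:CFZrate} is replaced by a weaker condition of integrability type, which involves neither a rate nor uniformity in space and which cannot be dropped (Remark~\ref{r:sharp}). Only the surface density $g_\ell$ of the limit depends on $\ell$.
\begin{itemize}[leftmargin=2em]
\item If $0<\ell<\infty$, no further assumption is needed. The case $\delta=\eps$ contains the main theorem of \cite{CFZ}.
\item If $\ell=\infty$ and the medium satisfies a logarithmic mixing condition, the limit is obtained by homogenising $f$ first and letting $\eps\to0$ afterwards. \emph{No rate is imposed on $\delta/\eps$}, and $f$ is merely measurable in space. For the model \eqref{e:intro}, this is the analogue of the statement expected in \cite{MW2}.
\item If $\ell=0$ and $f^\infty$ is equicontinuous on the cells of $\Z^n$, the limit exists and $g_0=\lim_{\ell\to0}g_\ell$. No mixing is needed.
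\end{itemize}
Theorem~\ref{t:counter} shows that mixing cannot be replaced by ergodicity, even if $\delta/\eps$ vanishes at an arbitrarily fast prescribed rate. We do not determine the optimal mixing rate, nor whether the continuity assumption for $\ell=0$ is necessary.

We take the theorem of \cite{CFZ} as an input. Rather than repeating its blow-up analysis, we compare \eqref{e:intro} with functionals to which it applies. The argument has a deterministic and a probabilistic part.

\subsection{Deterministic comparison}
On a small cube we replace an arbitrary pair $(u,v)$ by a nearby pair which has almost no more energy for a second functional. All errors are proportional to the energy in the cube plus its volume, so they can be summed even though the energy concentrates. For $\ell=0$ the second functional has a different width. For $\ell=\infty$ it has the homogenised integrand, and the replacement is possible only on cubes where the medium is typical. We discard the other cubes and reconstruct the pair in the resulting holes. The key estimate, Lemma~\ref{l:fill}, says that a hole of radius $a$ inside an intact ball of radius $b$ can be filled at a relative cost of order $(a/b)^\theta$, \emph{uniformly in $\eps$}. Its proof adapts Widman's hole-filling iteration \cite{Widman} and requires $n\ge2$.

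\subsection{Stochastic homogenisation}
Atypical cubes form clusters of unbounded size. We sort them into well separated islands on an increasing sequence of scales, by a renormalisation scheme of a kind familiar from percolation and error correction (see e.g.\ \cite{DRS}). We then fill the islands one scale at a time. Because the relative cost decays like a power, the ratios of consecutive scales need only grow polynomially. This is why logarithmic mixing suffices and no quantitative homogenisation estimate is used.

\section{Preliminaries and set up}

\subsection{Notation}
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item We fix $n\ge2$, $N\geq1$ and $C\ge1$. The class of bounded open subsets of $\R^n$ is $\corA$, the Lebesgue measure of $B$ is $|B|$, and $|x|_\infty:=\max_i|x_i|$. We write $B_r(x)$ for open balls and $Q_r(x):=x+(-\frac r2,\frac r2)^n$, omitting $x$ when $x=0$. For $\nu\in\Sf^{n-1}$, $Q_r^\nu$ is the rotated copy of $Q_r$ with two faces orthogonal to $\nu$ that is used in \cite{CFZ}. All other cubes are open and parallel to the axes. The function $u_{\zeta,\nu}$ equals $\zeta\in\R^N$ on $\{x\cdot\nu\ge0\}$ and $0$ elsewhere. For $BV$ and $GBV$ we follow \cite{AFP,CFZ}.

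\item $\calF(C)$ is the class of Borel functions $h:\R^n\times\R^{N\times n}\to[0,\infty)$ which are continuous in $\xi$ and satisfy $C^{-1}|\xi|\le h(x,\xi)\le C(1+|\xi|)$. We set $h_\delta(x,\xi):=h(x/\delta,\xi)$ and $h^\infty(x,\xi):=\limsup_{t\to\infty}h(x,t\xi)/t$.

\item A \emph{pair} on $A\in\corA$ is an element of $W^{1,1}(A,\R^N)\times W^{1,2}(A,[0,1])$. For Borel sets $B\subset A$ we put
\begin{gather*}
E^h(u,B):=\int_Bh(x,\nabla u)\dd x,\qquad W_\eps(v,B):=\int_B\Big(\frac{(1-v)^2}{\eps}+\eps|\nabla v|^2\Big)\dd x,\\
F^h_\eps(u,v,B):=\int_Bv^2h(x,\nabla u)\dd x+W_\eps(v,B).
\end{gather*}
If $F=F^h_\eps$, then $\oF(u,v,B):=F(u,v,B)+|B|$. Note that $W_\eps(v,B)\ge2\int_B(1-v)|\nabla v|\dd x$.

\item Functionals are extended by $+\infty$ to $L^1$, and $\Gamma$-limits \cite{DM} are taken in $L^1(A)$. A \emph{phase-field sequence} is a sequence $F_j=F^{h_j}_{\eps_j}$ with $h_j\in\calF(C)$ and $\eps_j\to0$. Its $\Gamma$-limits are infinite unless $v=1$. We write $F'(u,A)$ and $F''(u,A)$ for its lower and upper $\Gamma$-limits at $(u,1)$.

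\item The cell problems are
\begin{align*}
m^h_{\rm b}(\xi,Q)&:=\inf\{E^h(u,Q):u\in W^{1,1}(Q,\R^N),\ u(x)=\xi x\text{ on }\partial Q\},\\
m^h_{\rm s}(\ell,\zeta,\nu,r)&:=\inf\{F^h_\ell(u,v,Q^\nu_r):(u,v)=(u_{\zeta,\nu},1)\text{ on }\partial Q^\nu_r\}.
\end{align*}

\item Given densities $h=h(\xi)$ and $g=g(\zeta,\nu)$, we set
\[
\calI[h,g](u,v,A):=\int_Ah(\nabla u)\dd x+\int_Ah^\infty\Big(\frac{\mathrm dD^cu}{\mathrm d|D^cu|}\Big)\dd|D^cu|+\int_{J_u\cap A}g([u],\nu_u)\dd\calH^{n-1}
\]
if $u\in GBV(A,\R^N)$ and $v=1$ a.e., and $\calI[h,g](u,v,A):=+\infty$ otherwise.
\end{enumerate}

\subsection{Assumptions}
Let $(\Omega,\calT,P)$ be a complete probability space with a group $(\tau_z)_{z\in\Z^n}$ of $P$-preserving transformations.

\begin{definition}\label{d:f}
A function $f:\Omega\times\R^n\times\R^{N\times n}\to[0,\infty)$ is a \emph{stationary random integrand} if $f(\omega,y+z,\xi)=f(\tau_z\omega,y,\xi)$ for all $\omega,y,\xi$ and all $z\in\Z^n$, and
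\begin{enumerate}[label=(f\arabic*)]
\item $f$ is jointly measurable;
\item $f(\omega,\cdot,\cdot)\in\calF(C)$ for every $\omega$;
\item $f^\infty(\omega,y,\cdot)$ is continuous for every $\omega$ and $y$;
\item for every $\eta>0$ the function
\[
\Delta_\eta(\omega,y):=\sup_\xi\big(|f(\omega,y,\xi)-f^\infty(\omega,y,\xi)|-\eta|\xi|\big)
\]
is integrable on $\Omega\times(0,1)^n$.
\end{enumerate}
It is \emph{ergodic} if $(\tau_z)$ is ergodic.
\end{definition}

Conditions (f1)--(f3) are those of \cite{CFZ}. Their remaining hypothesis \eqref{e:CFZrate} makes each $\Delta_\eta$ bounded, so it implies (f4). Each extreme regime requires one more assumption.
\begin{enumerate}[leftmargin=3em]
\item[(M)] There are $\sigma$-algebras $\calT_Q\subset\calT$, indexed by cubes and increasing with $Q$, such that the restriction of $f$ to $\Omega\times Q\times\R^{N\times n}$ is measurable for the product of $\calT_Q$ with the Borel $\sigma$-algebra, and such that
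\[
\mathfrak a(L):=\sup\big\{|P(E\cap E')-P(E)P(E')|:E\in\calT_{Q_L(x)},\ E'\in\calT_{Q_L(y)},\ |x-y|_\infty\ge2L\big\}
\]
satisfies $\mathfrak a(L)(\log L)^p\to0$ as $L\to\infty$, for every $p>0$.
\item[(U)] For a.e.\ $\omega$ the functions $(y,\xi)\mapsto f^\infty(\omega,z+y,\xi)$, $z\in\Z^n$, are uniformly equicontinuous on $(0,1)^n\times\{|\xi|=1\}$.
\end{enumerate}
Periodic integrands, for which $\Omega$ is a point, satisfy (M). So do integrands with finite range of dependence. Condition (U) allows jumps across the faces of the cells. An i.i.d.\ checkerboard with finitely many phases satisfies both (M) and (U).

\subsection{Known results}
We need the results of \cite{CFZ} only in the following special case of \eqref{e:CFZrate}:
\begin{equation}\label{e:T}
|f-f^\infty|\le T\qquad\text{for some constant }T.
\end{equation}

\begin{theorem}[{\cite[Theorems 3.3, 3.4, 5.2 and Section 4]{CFZ}}]\label{t:CFZ}
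Let $f$ be a stationary random integrand satisfying \eqref{e:T}. Then \textup{(a)} and \textup{(b)} hold almost surely.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em]
\item For all $x,\xi,\zeta,\nu$ the limits
\[
f\homm(\xi)=\lim_{r\to\infty}r^{-n}m^f_{\rm b}(\xi,Q_r(rx)),\qquad g_1(\zeta,\nu)=\lim_{r\to\infty}r^{1-n}m_{\rm s}^{f^\infty}(1,\zeta,\nu,r)
\]
exist, are measurable in $\omega$, and do not depend on $x$. The function $f\homm\in\calF(C)$ is quasiconvex and its recession function $f^\infty\homm$ equals $(f^\infty)\homm$. The function $g_1$ is continuous on $\R^N\times S_\pm$, for a fixed partition $\Sf^{n-1}=S_+\cup S_-$.
\item For every $A\in\corA$, $F_\eps^{f_\eps}(\cdot,\cdot,A)$ $\Gamma$-converges to $\calI[f\homm,g_1](\cdot,\cdot,A)$ as $\eps\to0$.
\end{enumerate}
Moreover, the following deterministic statement holds.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em,start=3]
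\item Let $h\in\calF(C)$ be positively $1$-homogeneous in $\xi$. Every sequence $\eps_j\to0$ has a subsequence along which $F_\eps^{h_\eps}(\cdot,\cdot,A)$ has a $\Gamma$-limit $\widehat F(u,A)$ at $(u,1)$, for all $A\in\corA$ and $u\in BV(A,\R^N)$. On the open subsets of $A$, $\widehat F(u,\cdot)$ agrees with a Borel measure bounded by $C(\mathcal L^n+|Du|)$.
\end{enumerate}
\end{theorem}

We also use two classical results. The first is the relaxation theorem of \cite{ADM}: if $h=h(\xi)\in\calF(C)$ is quasiconvex and $Q$ is a cube, the $L^1$-relaxation of $E^h(\cdot,Q)$ at $u\in BV(Q,\R^N)$ is
\begin{equation}\label{e:ADM}
\int_Qh(\nabla u)\dd x+\int_Qh^\infty\Big(\frac{\mathrm dD^su}{\mathrm d|D^su|}\Big)\dd|D^su|.
\end{equation}
The second is Wiener's ergodic theorem \cite[Chapter 6]{Krengel}. For a $P$-preserving action of $\Z^n$ and $0\le\varphi\in L^1(P)$, the averages $(2t+1)^{-n}\sum_{|z|_\infty\le t}\varphi\circ\tau_z$, $t=0,1,\dots$, converge almost surely and in $L^1$. Their supremum exceeds $\lambda$ with probability at most $c_n\lambda^{-1}\int\varphi\dd P$.

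\section{Statements of the main results}

We first define the densities of the limit functionals.

\begin{theorem}[Homogenisation formulas]\label{t:formulas}
Let $f$ be a stationary random integrand. The following statements hold for every $\omega$ in a set of probability one.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item The limit $f\homm(\omega,\xi):=\lim_{r\to\infty}r^{-n}m_{\rm b}^{f(\omega)}(\xi,Q_r)$ exists for every $\xi$, and its recession function $f^\infty\homm$ equals $(f^\infty)\homm$.
\item For all $\ell\in(0,\infty)$, $\zeta\in\R^N$ and $\nu\in\Sf^{n-1}$ the following limits exist:
\[
g_\ell(\omega,\zeta,\nu):=\lim_{r\to\infty}\frac{m_{\rm s}^{f^\infty(\omega)}(\ell,\zeta,\nu,r)}{r^{n-1}},\qquad
g_\infty(\omega,\zeta,\nu):=\lim_{r\to\infty}\frac{m_{\rm s}^{f^\infty\homm(\omega)}(1,\zeta,\nu,r)}{r^{n-1}}.
\]
\item If \textup{(U)} holds, then $g_0:=\lim_{\ell\to0}g_\ell$ exists, and $g_\ell/g_0\to1$ uniformly in $\zeta\ne0$ and $\nu$.
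\end{enumerate}
If $f$ is ergodic, all these functions are deterministic.
\end{theorem}

We set $F^\ell\homm(\omega):=\calI[f\homm(\omega),g_\ell(\omega)]$.

\begin{theorem}[Almost sure $\Gamma$-convergence]\label{t:main}
Let $f$ be a stationary random integrand. There is $\Omega'\in\calT$ with $P(\Omega')=1$ and the following property. Let $\omega\in\Omega'$, let $A\in\corA$, and let $\eps_j,\delta_j\to0$ be positive sequences with $\eps_j/\delta_j\to\ell\in[0,\infty]$. Then
\[
\Gamma\text{-}\lim_{j\to\infty}F_{\eps_j}^{f(\omega)_{\delta_j}}(\cdot,\cdot,A)=F^\ell\homm(\omega)(\cdot,\cdot,A)\qquad\text{in }L^1(A,\R^{N+1})
\]
in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $0<\ell<\infty$;
\item $\ell=\infty$ and \textup{(M)} holds;
\item $\ell=0$ and \textup{(U)} holds.
\end{enumerate}
\end{theorem}

The set $\Omega'$ does not depend on the sequences. The next result shows that (ii) is false for general ergodic media.

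\begin{theorem}[Failure without mixing]\label{t:counter}
Let $\eps_j\to0$ and $\eps_j/\delta_j\to\infty$. There is an ergodic stationary random integrand $f(\omega,y,\xi)=a(\omega,y)|\xi|$, with $a$ smooth in $y$ and $\frac12\le a\le\frac32$, such that almost surely the sequence $F_{\eps_j}^{f(\omega)_{\delta_j}}(\cdot,\cdot,Q_1)$ does not $\Gamma$-converge.
\end{theorem}

\begin{remark}[Role of (f4)]\label{r:sharp}
Let $(t_i)_{i\in\Z}$ be i.i.d.\ and nonnegative, and let
\[
f(\omega,y,\xi):=|\xi|+(|\xi|-t_{\lfloor y_n\rfloor})^+ .
\]
Then $f^\infty=2|\xi|$ and $\Delta_\eta=(1-\eta)t_{\lfloor y_n\rfloor}$ for $\eta<1$. So \eqref{e:CFZrate} requires $t_0$ to be bounded, whereas (f4) holds exactly when $t_0$ is integrable. If $t_0$ is not integrable, the conclusion of Theorem~\ref{t:main}(i) fails. Indeed, by the strong law of large numbers the functions
\[
u_j(x):=\zeta\min\Big\{1,\frac1{|\zeta|}\int_0^{x_n^+}t_{\lfloor s/\delta_j\rfloor}\dd s\Big\}
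\]
converge almost surely to $u_{\zeta,e_n}$, and $(u_j,1)$ has energy at most $|\zeta|$ in $Q_1$. On the other hand $g_\ell(\zeta,e_n)=\Theta(2|\zeta|)>|\zeta|$ for $0<|\zeta|<1$.
\end{remark}

From now on $\omega$ is usually omitted.

\section{The homogenised integrands for comparable scales}\label{s:comparable}

\begin{proposition}\label{p:reduction}
It suffices to prove Theorems~\ref{t:formulas} and~\ref{t:main} under \eqref{e:T}.
\end{proposition}

\begin{proof}
For $T\in\N$ let $f^T:=\max\{f^\infty-T,\min\{f,f^\infty+T\}\}$. This function lies between $f$ and $f^\infty$. It is a stationary random integrand with recession function $f^\infty$, it satisfies \eqref{e:T}, and it inherits (M) and (U) from $f$. Moreover
\[
|f-f^T|\le\eta|\xi|+(\Delta_\eta-T)^+ .
\]
Almost surely, for all rational $\eta>0$ and all $T$, the mean of $(\Delta_\eta-T)^+$ over $Q_r$ has a limit $e_{\eta,T}$ as $r\to\infty$. This limit decreases with $T$, and its expectation tends to $0$ by (f4). Hence $e_{\eta,T}\to0$ almost surely as $T\to\infty$. For $A\subset Q_\Lambda$ we obtain, uniformly in $\eps$ and over all pairs on $A$,
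\begin{equation}\label{e:fT}
\big|F^{f_\delta}_\eps-F^{f^T_\delta}_\eps\big|\le C\eta\min\big\{F^{f_\delta}_\eps,F^{f^T_\delta}_\eps\big\}+\Lambda^ne_{\eta,T}+o(1)\qquad\text{as }\delta\to0.
\end{equation}
Taking $v=1$, $A=Q_1$ and $\delta=1/r$ gives the same estimate for the quantities $r^{-n}m_{\rm b}(\xi,Q_r)$. These converge for $f^T$. Letting $T\to\infty$ and then $\eta\to0$ shows that they converge for $f$, and then
\[
|f\homm-f^T\homm|\le C\eta\min\{f\homm,f^T\homm\}+e_{\eta,T}.
\]
Since $\eta$ is arbitrary, $f\homm$ has the same recession function $(f^\infty)\homm$ as every $f^T\homm$. Thus the Cantor and surface densities are the same for $f$ and $f^T$. We pass to lower and upper $\Gamma$-limits in \eqref{e:fT}, and conclude by letting $T\to\infty$ and then $\eta\to0$.
\end{proof}

\emph{We assume \eqref{e:T} in the rest of the paper.} Then Theorem~\ref{t:formulas}(i) is part of Theorem~\ref{t:CFZ}. Also $|f\homm-f^\infty\homm|\le T$, and $(f\homm)\homm=f\homm$ by quasiconvexity. So Theorem~\ref{t:CFZ} applies, for fixed $\omega$, to the $x$-independent integrand $f\homm$. It shows that $g_\infty$ exists and that
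\begin{equation}\label{e:iterated}
\Gamma\text{-}\lim_{\eps\to0}F^{f\homm}_\eps(\cdot,\cdot,A)=F^\infty\homm(\cdot,\cdot,A)\qquad\text{for every }A\in\corA .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:formulas}(ii) and Theorem~\ref{t:main}(i)]
Let first $\ell=p/q$ with $p,q\in\N$. We give $\Omega\times\{0,\dots,q-1\}^n$ the product of $P$ and the uniform measure, and set
\[
\hat f((\omega,s),y,\xi):=f(\omega,\ell(y+s),\xi),\qquad\hat\tau_z(\omega,s):=(\tau_{pz'}\omega,s'),
\]
where $s+z=qz'+s'$ with $z'\in\Z^n$ and $s'\in\{0,\dots,q-1\}^n$. Then $\hat f$ is stationary for the measure-preserving group $(\hat\tau_z)$. The event $\{s=0\}$ has positive probability, so Theorem~\ref{t:CFZ} applies to $\hat f((\omega,0),\cdot,\cdot)$ for a.e.\ $\omega$. After the change of variables $y\mapsto\ell y$ in the cell problems, it says that $g_\ell$ exists and that $F^{f_\delta}_{\ell\delta}$ $\Gamma$-converges to $F^\ell\homm$ as $\delta\to0$. We fix $\omega$ for which this holds for all rational $\ell$.

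For every $h$ we have $F^h_{\eps'}\le\max\{\eps/\eps',\eps'/\eps\}F^h_\eps$. Hence $g_\ell$ exists for every $\ell\in(0,\infty)$, and $g_{\ell'}\le\max\{\ell/\ell',\ell'/\ell\}g_\ell$. Comparing $F^{f_{\delta_j}}_{\eps_j}$ with $F^{f_{\delta_j}}_{\ell'\delta_j}$ and letting $\ell'\to\ell$ through rational values proves Theorem~\ref{t:main}(i).
\end{proof}

Replacing $\omega$ by $\tau_z\omega$ translates $f_\delta$ by $\delta z$, which tends to $0$. By translating recovery sequences we get $F^\ell\homm(\tau_z\omega)(u,1,U)\le F^\ell\homm(\omega)(u,1,A)$ for $U\Subset A$ and $0<\ell<\infty$. Testing with linear functions and with $u_{\zeta,\nu}$ shows that $f\homm$ and $g_\ell$ are almost surely invariant. They are measurable in $\omega$ and, by continuity, determined by countably many of their values. If $f$ is ergodic they are therefore deterministic, and so are $g_\infty$ and, when it exists, $g_0$.

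Finally, comparison with the integrands $C^{\pm1}|\xi|$ gives
\begin{equation}\label{e:gbounds}
\Theta(|\zeta|/C)\le g_\ell(\zeta,\nu)\le\Theta(C|\zeta|)\le2\qquad\text{for }0<\ell<\infty .
\end{equation}

\section{Deterministic comparison}

Unless stated otherwise, $c$ denotes a constant depending only on $n$, $N$, $C$, and on the bound $M$ for $|u|$ when there is one.

\subsection{Truncation and localisation}
Let $\phi(t):=t^2(3-2t)$. On $[0,1]$ we have $t^2\le\phi\le3t^2$, $(1-t)^2\le1-\phi\le3(1-t)^2$ and $0\le\phi'\le6(1-t)$. So for $h\in\calF(C)$ and every pair with $|u|\le M$,
\begin{equation}\label{e:phi}
\int_A|\nabla\phi(v)|\dd x\le3W_\eps(v,A),\qquad\int_A|\nabla(\phi(v)u)|\dd x\le3(C+M)F^h_\eps(u,v,A).
\end{equation}
In particular, along a phase-field sequence, pairs with $|u_j|\le M$ and bounded energy are precompact in $L^1(A)$. Their limits have the form $(u,1)$ with $u\in BV(A,\R^N)$.

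If $\psi$ is Lipschitz, $0\le\psi\le1$ and $\eps|\nabla\psi|\le t\le1$, expanding the square gives
\begin{equation}\label{e:cutv}
W_\eps(1-\psi(1-v),A)\le(1+2t)W_\eps(v,A).
\end{equation}

For $\lambda>0$ let $\Xi_\lambda(z):=z$ if $|z|\le\lambda$ and $\Xi_\lambda(z):=(2\lambda-|z|)^+z/|z|$ otherwise. This map is $1$-Lipschitz and bounded by $\lambda$, and $\Xi_\lambda(z)$ lies on the segment $[0,z]$. The next two lemmas are instances of De Giorgi's averaging argument; cf.\ \cite{AF,CFZ}.

\begin{lemma}\label{l:trunc}
Let $h\in\calF(C)$, let $(u,v)$ be a pair on $A$, and let $k\in\N$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item For every $\lambda>0$ there is $\lambda'\in\{\lambda,2\lambda,\dots,2^{k-1}\lambda\}$ such that
\[
\int_Av^2h(x,\nabla\Xi_{\lambda'}(u))\dd x\le\Big(1+\frac{C^2}k\Big)\int_Av^2h(x,\nabla u)\dd x+C|\{|u|>\lambda\}|.
\]
\item Let $|u|\le M$, $t\in[0,1]$, $\eta>0$, $B:=\{|v-t|>\eta/2\}$ and $G:=\{|v-t|<\eta\}$. There is $\chi\in W^{1,2}(A,[0,1])$, equal to $1$ outside $B$ and to $0$ outside $G$, such that
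\[
E^h(\chi u,A)\le\Big(1+\frac{C^2}k\Big)E^h(u,G)+C|B|+\frac{2CkM}{\eta}\int_B|\nabla v|\dd x.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) One of the $k$ disjoint layers $\{\lambda'<|u|<2\lambda'\}$ carries at most $1/k$ of $\int_Av^2h(x,\nabla u)\dd x$. On that layer $h(x,\nabla\Xi_{\lambda'}(u))\le C+C^2h(x,\nabla u)$. On $\{|u|\ge2\lambda'\}$ we use $h(x,0)\le C$.

(ii) Divide $(\eta/2,\eta)$ into $k$ equal open intervals. Choose one, $I$, such that the layer $\{|v-t|\in I\}$ carries at most $1/k$ of $E^h(u,G)$. Let $\chi$ be the function of $|v-t|$ which decreases linearly from $1$ to $0$ across $I$ and is constant on either side. On the layer, which lies in $B\cap G$, we have $h(x,\nabla(\chi u))\le C+C^2h(x,\nabla u)+2CkM\eta^{-1}|\nabla v|$. On $\{\chi=0\}\subset B$ we use $h(x,0)\le C$.
\end{proof}

\begin{lemma}\label{l:join}
Let $(F_j)$ be a phase-field sequence, and let $K\subset U\subset A$ with $K$ compact and $U,A\in\corA$. Let $(u_j,v_j)$ be pairs on $U$ and let $w_j\in W^{1,1}(A,\R^N)$ satisfy $u_j-w_j\to0$ in $L^1(U)$. There are pairs $(\hat u_j,\hat v_j)$ on $A$, equal to $(w_j,1)$ outside a compact subset of $U$, such that $\hat u_j-w_j\to0$ in $L^1(A)$ and
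\[
\limsup_jF_j(\hat u_j,\hat v_j,A)\le\limsup_jF_j(u_j,v_j,U)+C\limsup_j\int_{A\setminus K}(1+|\nabla w_j|)\dd x.
\]
Consequently $F''(u,A)\le\sup_{U\Subset A}F''(u,U)$ for $u\in BV(A,\R^N)$.
\end{lemma}

\begin{proof}
Let $\psi\in C_c^\infty(U,[0,1])$ equal $1$ on an open set $V\supset K$, and put $\hat v_j:=1-\psi(1-v_j)$. By \eqref{e:cutv}, $W_{\eps_j}(\hat v_j,A)\le(1+o(1))W_{\eps_j}(v_j,U)$. Take $\varphi_1,\dots,\varphi_k\in C_c^\infty(V,[0,1])$, equal to $1$ on $K$, such that the sets $\{0<\varphi_i<1\}$ are disjoint. For some $i$ the function $\hat u_j:=\varphi_iu_j+(1-\varphi_i)w_j$ satisfies
\[
\int_A\hat v_j^2h_j(x,\nabla\hat u_j)\le\Big(1+\frac{C^2}k\Big)\int_Uv_j^2h_j(x,\nabla u_j)+C\int_{A\setminus K}(1+|\nabla w_j|)+c_k\|u_j-w_j\|_{L^1(U)},
\]
with $c_k$ independent of $j$. The first claim follows by letting $k\to\infty$ slowly with $j$. For the second, take smooth $w_j\to u$ with $\int_A|\nabla w_j|\to|Du|(A)$. Then $\limsup_j\int_{A\setminus K}|\nabla w_j|\le|Du|(A\setminus\operatorname{int}K)$, and we let $K$ exhaust $A$.
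\end{proof}

\begin{definition}\label{d:dom}
Let $(F_j)$ and $(G_j)$ be phase-field sequences, $M\ge1$ and $\gamma\ge0$. We say that $(G_j)$ is \emph{$(M,\gamma)$-dominated} by $(F_j)$ if the following holds along every subsequence and for all $U\Subset A\in\corA$. Whenever $(u_j,v_j)$ are pairs on $A$ with $|u_j|\le M$ and $e:=\limsup_jF_j(u_j,v_j,A)<\infty$, there are pairs $(u'_j,v'_j)$ on $U$ with
\[
u'_j-u_j\to0\ \text{ in }L^1(U),\qquad\limsup_jG_j(u_j',v_j',U)\le(1+\gamma)e+\gamma|A|.
\]
\end{definition}

\begin{lemma}\label{l:transfer}
Let $(F_j)$ and $(G_j)$ be phase-field sequences and $A\in\corA$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item Suppose that $(G_j)$ is $(M,\gamma)$-dominated by $(F_j)$, and that one of the two sequences $\Gamma$-converges on every set in $\corA$. If $k\in\N$ and $|u|\le2^{-k}M$, then
\[
G''(u,A)\le(1+\gamma)(1+C^2/k)F'(u,A)+\gamma|A|.
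\]
\item If $a>0$ and $G''(\cdot,A)\le aF'(\cdot,A)$ on $L^\infty$, then the same inequality holds on $L^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts we may assume $F'(u,A)<\infty$. Let $(u_j,v_j)\to(u,1)$ have energies converging to $F'(u,A)$ along a subsequence, which we take to be the whole sequence if $(F_j)$ $\Gamma$-converges.

(i) Apply Lemma~\ref{l:trunc}(i) with $\lambda=2^{1-k}M$. The truncated functions are bounded by $M$ and converge to $u$, and $|\{|u_j|>\lambda\}|\to0$. In particular $u\in BV(A,\R^N)$. Domination now bounds $G''(u,U)$ by the required quantity for every $U\Subset A$; a subsequence is enough for this if $(G_j)$ $\Gamma$-converges. We conclude by Lemma~\ref{l:join}.

(ii) Apply Lemma~\ref{l:trunc}(i) with $\lambda=k$. Along a further subsequence $\lambda'=\lambda_k$ does not depend on $j$, so
\[
F'(\Xi_{\lambda_k}(u),A)\le(1+C^2/k)F'(u,A)+C\|u\|_{L^1(A)}/k.
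\]
As $k\to\infty$ we have $\Xi_{\lambda_k}(u)\to u$ in $L^1$, and $G''(\cdot,A)$ is lower semicontinuous.
\end{proof}

\subsection{Gluing local substitutes}
Let $F=F^h_\eps$ and $G=F^{h'}_{\eps'}$ with $h,h'\in\calF(C)$, and let $(u,v)$ be a pair on a cube $Q$ of side $r$. A pair $(\tilde u,\tilde v)$ on $Q$ is a \emph{$\gamma$-substitute} for $(u,v)$, from $F$ to $G$, if
\[
G(\tilde u,\tilde v,Q)\le F(u,v,Q)+\gamma\oF(u,v,Q),\qquad\|\tilde u-u\|_{L^1(Q)}\le\gamma r\oF(u,v,Q).
\]
For $s>0$ and an integer $m\ge3$, an \emph{$(s,m)$-block} is a cube $s(z+(0,m+1)^n)$ with $z\in\Z^n$. We put $\gamma_m:=m^{-2}(m+1)^{-1}$.

\begin{lemma}\label{l:glue}
Let $(u,v)$ be a pair on $A$, let $Z\subset\R^n$ be closed, and let $U\subset A$ be an open set such that every $(s,m)$-block meeting $U$ lies in $A$. On each block $Q\subset A$ with $Q\not\subset Z$, let $(u_Q,v_Q)$ be a $\gamma_m$-substitute for $(u,v)$ from $F$ to $G$. Assume that either
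\begin{enumerate}[label=\textup{(\alph*)}]
\item the $v_Q$ are restrictions of a single $\tilde v\in W^{1,2}(A,[0,1])$, or
\item $Z=\emptyset$ and $m\eps'\le s$.
\end{enumerate}
Then there is a pair $(u',v')$ on $U$ such that, with $c=c(n,C)$,
\[
G(u',v',U\setminus Z)\le F(u,v,A)+\frac cm\oF(u,v,A),\qquad\|u'-u\|_{L^1(U)}\le cs\oF(u,v,A).
\]
At each point $u'$ is a convex combination of $u$ and the $u_Q$.
\end{lemma}

\begin{proof}
We omit $(u,v)$ from $F$ and $\oF$, and set $u_Q:=u$ on blocks contained in $Z$.

For $t\in\{0,\dots,m-1\}$ consider the blocks with $z\in(t,\dots,t)+m\Z^n$. They cover $\R^n$ with multiplicity at most $2^n$. They overlap only on the set $O_t$ of points having a coordinate in $s(t+m\Z+(0,1))$. Each point lies in at most $n$ of the sets $O_t$, so we can fix $t$ with $F(A\cap O_t)\le\frac nmF(A)$. Let $\calQ$ consist of the blocks of this family which lie in $A$, and let $\calQ'$ consist of those members of $\calQ$ not contained in $Z$. Then
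\begin{equation}\label{e:sum}
\begin{gathered}
\Sigma:=\sum_{Q\in\calQ'}G(u_Q,v_Q,Q)\le F(A)+\frac cm\oF(A),\\
\sum_{Q\in\calQ}\|u_Q-u\|_{L^1(Q)}\le\frac{2^ns}{m^2}\oF(A).
\end{gathered}
\end{equation}
Every block of the family which contains a point of $U\setminus Z$ belongs to $\calQ'$.

In case (a) let $v':=\tilde v$. In case (b) let
\[
v':=1-\max_{Q\in\calQ}\varphi_Q(1-v_Q),\qquad\varphi_Q:=\min\{1,3\dist(\cdot,\R^n\setminus Q)/s\}.
\]
In both cases $v'\le v_Q$ at the points of $Q\in\calQ'$ whose distance from $\partial Q$ is at least $s/3$. Moreover, using \eqref{e:cutv} in case (b),
\begin{equation}\label{e:gluev}
W_{\eps'}(v',U\setminus Z)\le\Big(1+\frac6m\Big)\sum_{Q\in\calQ'}W_{\eps'}(v_Q,Q).
\end{equation}

Divide $(\frac13,\frac23)$ into $m$ equal open intervals $I_p$. Let $N_p$ be the set of points having a coordinate in $s(t+m\Z+I_p)$. Products of piecewise affine functions of one variable give, for each $p$, a partition of unity $(\psi_Q)_{Q\in\calQ}$ on $U$ with three properties: $\psi_Q$ is supported in $Q$ at distance at least $s/3$ from $\partial Q$; $|\nabla\psi_Q|\le cm/s$; and $\psi_Q\in\{0,1\}$ outside $N_p$. Put $u':=\sum_Q\psi_Qu_Q$.

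Almost everywhere on $(U\setminus Z)\setminus N_p$ we have $(v')^2h'(x,\nabla u')\le v_Q^2h'(x,\nabla u_Q)$ for the block with $\psi_Q=1$. On $(U\setminus Z)\cap N_p$ we use $\nabla u'=\sum_Q(\psi_Q\nabla u_Q+(u_Q-u)\otimes\nabla\psi_Q)$ to get
\[
(v')^2h'(x,\nabla u')\le C+C^2\sum_{Q\ni x}v_Q^2h'(x,\nabla u_Q)+\frac{cm}s\sum_{Q\ni x}|u_Q-u|.
\]
Each point lies in at most $n$ of the sets $N_p$. So for some $p$ the integral of the first two terms over $(U\setminus Z)\cap N_p$ is at most $\frac nm(C|A|+C^2\Sigma)$. Both estimates now follow from \eqref{e:sum} and \eqref{e:gluev}.
\end{proof}

\subsection{Changing the integrand}
For $h,h'\in\calF(C)$ and a cube $Q$ of side $r$ define
\begin{equation}\label{e:d}
d(h,h';Q):=\sup_u\inf_w\frac{(E^{h'}(w,Q)-E^h(u,Q))^++r^{-1}\|w-u\|_{L^1(Q)}}{E^h(u,Q)+|Q|},
\end{equation}
where $u,w\in W^{1,1}(Q,\R^N)$. The scaling $u\mapsto\delta u(\cdot/\delta)$ shows that $d(h_\delta,h'_\delta;\delta Q)=d(h,h';Q)$. Although $d$ does not involve the phase field, it controls the phase-field energies on cubes much smaller than $\eps$.

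\begin{lemma}\label{l:integrand}
For $M\ge1$ and $\gamma\in(0,1)$ there are $\eta\in(0,\frac14)$, $M'\ge M$ and $\kappa\in(0,1)$, depending only on $n,N,C,M,\gamma$, with the following property. Let $\eps\le1$, let $Q$ have side $r\le\kappa\eps$, and let $d(h,h';Q)<\kappa$. Then every pair $(u,v)$ on $Q$ with $|u|\le M$ has a $\gamma$-substitute from $F^h_\eps$ to $F^{h'}_\eps$ such that
\[
|\tilde u|\le M',\qquad\tilde v=\frac{(v-3\eta)^+}{1-3\eta}.
\]
\end{lemma}

\begin{proof}
Choose $\eta$ and $k$ such that $\vartheta:=1+C^2/k$ satisfies $(1-3\eta)^{-2}\vartheta^3\le1+\gamma/2$, and set $M':=2^kM$. Write $F$ and $\oF$ for the values at $(u,v,Q)$ associated with $F^h_\eps$. Constants in $O(\kappa)$ depend only on $n,N,C,M,\gamma$. Since $1-\tilde v=\min\{1,(1-v)/(1-3\eta)\}$,
\begin{equation}\label{e:Wtilde}
W_\eps(\tilde v,Q)\le(1-3\eta)^{-2}W_\eps(v,Q).
\end{equation}
Let $t$ be the mean of $v$ on $Q$, and let $B,G$ be as in Lemma~\ref{l:trunc}(ii). The Poincar\'e inequality gives $\int_Q|v-t|^2\le cr^2F/\eps$. Therefore
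\[
|B|\le O(\kappa)rF,\qquad\int_B|\nabla v|\dd x\le\frac2\eta\int_Q|v-t||\nabla v|\dd x\le O(\kappa)F.
\]
Lemma~\ref{l:trunc}(ii) yields $u_1$, vanishing outside $G$, with $|u_1|\le M$ and
\[
E^h(u_1,Q)\le\vartheta E^h(u,G)+O(\kappa)F,\qquad\|u_1-u\|_{L^1}\le M|B|\le O(\kappa)rF.
\]
If $t\le2\eta$, then $\tilde v=0$ on $G$ and $\int_Q\tilde v^2h'(x,\nabla u_1)\dd x\le C|B|$. So $\tilde u:=u_1$ works for small $\kappa$.

Let $t>2\eta$. On $G$ we then have
\begin{equation}\label{e:weights}
v\ge t-\eta\ge\eta,\qquad(1-3\eta)\tilde v\le t-\eta .
\end{equation}
In particular $E^h(u_1,Q)\le O(1)F$. By \eqref{e:d} there is $u_2$ with
\[
E^{h'}(u_2,Q)\le E^h(u_1,Q)+O(\kappa)\oF,\qquad\|u_2-u_1\|_{L^1}\le O(\kappa)r\oF.
\]
Hence $|\{|u_2|>2M\}|\le O(\kappa)\oF$. Apply Lemma~\ref{l:trunc}(i) to $h'$ and $(u_2,1)$ with $\lambda=2M$, and call the result $u_3$. Then $|u_3|\le M'$, and $|u_3-u_1|\le|u_2-u_1|$ because the truncation fixes $u_1$. Now apply Lemma~\ref{l:trunc}(ii) to $h'$ and $(u_3,v)$. This gives $\tilde u$, vanishing outside $G$, with $|\tilde u|\le M'$ and
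\[
E^{h'}(\tilde u,Q)\le\vartheta^3E^h(u,G)+O(\kappa)\oF,\qquad\|\tilde u-u\|_{L^1}\le O(\kappa)r\oF.
\]
By \eqref{e:weights},
\begin{align*}
\int_Q\tilde v^2h'(x,\nabla\tilde u)\dd x&\le\frac{(t-\eta)^2}{(1-3\eta)^2}E^{h'}(\tilde u,Q)+C|B|\\
&\le\Big(1+\frac\gamma2\Big)\int_Qv^2h(x,\nabla u)\dd x+O(\kappa)\oF.
\end{align*}
We add \eqref{e:Wtilde} and take $\kappa$ small.
\end{proof}

\subsection{Changing the width}
A \emph{model} is an integrand $h\in\calF(C)$ which is positively $1$-homogeneous and Lipschitz in $\xi$, and does not depend on $x$ within each of the $2^n$ open coordinate orthants with a given vertex.

\begin{lemma}\label{l:model}
If $h$ is a model and $u\in BV(A,\R^N)$, then $F^h_\eps(\cdot,\cdot,A)$ has a $\Gamma$-limit at $(u,1)$ as $\eps\to0$.
\end{lemma}

\begin{proof}
We may assume that the vertex is $0$. Then $F^h_\eps=F^{h_\eps}_\eps$ and Theorem~\ref{t:CFZ}(c) applies. We must show that the measure $\widehat F(u,\cdot)$ does not depend on the subsequence. Outside the union $\Sigma$ of the coordinate hyperplanes this follows from Theorem~\ref{t:CFZ}(b) for $x$-independent integrands.

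On $\Sigma$ the measure is absolutely continuous with respect to $\calH^{n-1}$, with density $\lim_{\rho\to0}\rho^{1-n}\widehat F(u,Q_\rho(x))$. Adding smooth strict approximations of $w-u$ to a recovery sequence for $u$, and conversely, gives
\[
|\widehat F(u,U)-\widehat F(w,U)|\le\operatorname{Lip}(h)\,|D(u-w)|(U).
\]
For $\calH^{n-1}$-a.e.\ $x\in\Sigma\cap A$, the point $x$ lies on exactly one hyperplane, with normal $e_i$. By differentiation of measures, for almost every such $x$ there is $\zeta$ with
\[
|D(u-u_{\zeta,e_i}(\cdot-x))|(Q_\rho(x))=o(\rho^{n-1}).
\]
After a translation, it is therefore enough to treat $u_0:=u_{\zeta,e_i}$ on $Q:=Q_\rho$, when $h$ depends on $x$ only through the sign of $x_i$.

Let $e$ be the $\Gamma$-limit at $(u_0,1)$ along some sequence, and let $\eta>0$. Apply Lemma~\ref{l:join} with $U=A=Q$, $w_j=\zeta\min\{1,jx_i^+\}$ and $K$ a large concentric closed cube. We find $\eps_0>0$ and a pair $(u,v)$ with $F^h_{\eps_0}(u,v,Q)\le e+\eta$ which equals $(w_j,1)$ near $\partial Q$, for some $j>4/\rho$. Extend this pair periodically in the variables other than $x_i$, and by $(u_0,1)$ for $|x_i|\ge\rho/2$. The pairs $(u,v)(\eps_0x/\eps)$ converge to $(u_0,1)$ as $\eps\to0$. By homogeneity, their $F^h_\eps$-energy in $Q$ is at most $(1+2\eps/\eps_0)^{n-1}(e+\eta)$. So the upper $\Gamma$-limit along any other sequence is at most $e$.
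\end{proof}

\begin{proposition}\label{p:width}
Let $f\in\calF(C)$ be a deterministic integrand satisfying \eqref{e:T} and the equicontinuity condition in \textup{(U)}. For $M\ge1$ and $\gamma>0$ there is $\ell_0>0$ with the following property. If $\delta_j\to0$ and $\eps_j,\eps_j'<\ell_0\delta_j$ for large $j$, then $(F^{f_{\delta_j}}_{\eps'_j})$ is $(M,\gamma)$-dominated by $(F^{f_{\delta_j}}_{\eps_j})$.
\end{proposition}

\begin{proof}
Fix $m$ with $c/m\le\gamma$, where $c$ is the constant of Lemma~\ref{l:glue}. We will find $q\in\N$ and $\ell_0\le1/(qm)$ such that the following holds for small $\delta$ and $\eps,\eps'<\ell_0\delta$: on each $(\delta/q,m)$-block $Q$, each pair with $|u|\le M$ has a $\gamma_m$-substitute from $F_\eps^{f_\delta}$ to $F_{\eps'}^{f_\delta}$. The proposition then follows from case (b) of Lemma~\ref{l:glue}.

The side of $Q$ is $r=(m+1)\delta/q$, so we may assume $\eps\le r\le1$. Write $F:=F^{f_\delta}_\eps(u,v,Q)$. In Steps 1 and 2 we fix a small $\sigma\in(0,1)$ depending only on $n,N,C,M,m$.

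\smallskip
\emph{Step 1: $F\ge\sigma^{-1}r^{n-1}$.} The pair $(0,1)$ has energy at most $Cr^n\le C\sigma F$, and $\|u\|_{L^1(Q)}\le Mr^n\le M\sigma rF$. So $(0,1)$ is a $\gamma_m$-substitute if $\sigma$ is small.

\smallskip
\emph{Step 2: $F\le\sigma r^{n-1}$.} Let $n':=n/(n-1)$ and let $p$ be the mean of $\phi(v)u$ on $Q$. We have $\|1-\phi(v)\|_{L^1}\le3\eps F\le3rF$ and $|u-\phi(v)u|\le M(1-\phi(v))$. So \eqref{e:phi} and the Sobolev--Poincar\'e inequality give
\begin{equation}\label{e:SP}
\|1-\phi(v)\|_{L^{n'}(Q)}+\|u-p\|_{L^{n'}(Q)}\le cF.
\end{equation}
Let $\eta\in(0,\frac12)$, $k\in\N$ and $\lambda>0$. Apply Lemma~\ref{l:trunc}(i) to $(u-p,v)$, and then Lemma~\ref{l:trunc}(ii) with $t=1$ to the truncated function. This produces $\tilde u:=p+\chi\,\Xi_{\lambda'}(u-p)$. It differs from $u$ only on $S:=B\cup\{|u-p|>\lambda\}$, and by at most $2M$. Since $\int_B|\nabla v|\le F/\eta$,
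\[
E^{f_\delta}(\tilde u,Q)\le\frac{(1+C^2/k)^2}{(1-\eta)^2}F+\frac{2Ck2^k\lambda}{\eta^2}F+c|S|.
\]
Choose $\eta$ and $k$, and then $\lambda$, so that the first two terms add up to at most $(1+\gamma_m/2)F$. By \eqref{e:SP} and Chebyshev's inequality,
\[
|S|\le c(\eta,\lambda)F^{n'}\le c(\eta,\lambda)\sigma^{1/(n-1)}rF.
\]
So $(\tilde u,1)$ is a $\gamma_m$-substitute if $\sigma$ is small.

\smallskip
\emph{Step 3: $\sigma\le r^{1-n}F\le\sigma^{-1}$.} Fix $\kappa>0$ with $(1+C\kappa)^2\le1+\gamma_m/2$, and set $\tau:=\gamma_m\sigma/10$. Write $Q=x_0+rY$ with $Y:=(0,1)^n$. If $q\ge m+1$, at most one hyperplane $\{x_i\in\delta\Z\}$ crosses $Q$ for each $i$, and its position relative to $Q$ belongs to a finite set. By (U) and the Arzel\`a--Ascoli theorem, for $q$ large there is thus a finite set of models, independent of $\delta$ and $Q$, one member $h$ of which satisfies
\[
|f_\delta(x_0+ry,\xi)-h(y,\xi)|\le\kappa|\xi|+T\qquad\text{for a.e. }y\in Y\text{ and all }\xi .
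\]
We identify pairs on $Q$ and on $Y$ through $x=x_0+ry$. For any pair, each of the numbers $r^{1-n}F^{f_\delta}_\eps(\cdot,Q)$ and $F^h_{\eps/r}(\cdot,Y)$ is at most $1+C\kappa$ times the other, plus $Tr$. The same holds with $\eps'$. We take $\delta$ so small that $Tr\le\tau$.

We claim that, if $\eps/r$ and $\eps'/r$ are small enough, every pair on $Y$ with $|u|\le M$ and $F^h_{\eps/r}(u,v,Y)\le2/\sigma+1$ admits a pair with
\[
F^h_{\eps'/r}(\tilde u,\tilde v,Y)\le F^h_{\eps/r}(u,v,Y)+\tau,\qquad\|\tilde u-u\|_{L^1(Y)}\le\tau.
\]
Otherwise a sequence of counterexamples, with both widths tending to $0$, would have a subsequence converging to some $(u_*,1)$ with $u_*\in BV$. By Lemma~\ref{l:model}, a recovery sequence for $u_*$ with the second widths would give a contradiction. As there are finitely many models, the claim determines $\ell_0$. Back on $Q$ we get
\[
F^{f_\delta}_{\eps'}(\tilde u,\tilde v,Q)\le(1+C\kappa)^2F+5\tau r^{n-1}\le(1+\gamma_m)F
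\]
and $\|\tilde u-u\|_{L^1(Q)}\le\tau r^n\le\gamma_mrF$.
\end{proof}

\subsection{Filling sparse holes}

\begin{lemma}\label{l:fill}
For $M\ge1$ there are $c_1,\theta>0$, depending only on $n,N,C,M$, with the following property. Let $0<4a\le b$, $\eps>0$, $h\in\calF(C)$, and let $(u,v)$ be a pair on $B_b$ with $|u|\le M$. There is a pair $(u',v')$ on $B_b$, equal to $(u,v)$ near $\partial B_b$, with $|u'|\le M$ and
\[
F^h_\eps(u',v',B_b)\le\big(1+c_1(4a/b)^\theta\big)F^h_\eps(u,v,B_b\setminus B_a)+C|B_b|.
\]
\end{lemma}

\begin{proof}
Write $F=F^h_\eps$.

\smallskip
\emph{Step 1.} Let $2r\le b$ and $S:=B_{2r}\setminus\overline B_r$. We modify the pair on a compact subset of $B_{2r}$, preserving the bound $M$, so that
\begin{equation}\label{e:ext}
F(u',v',B_{2r})\le c_1F(u,v,S)+C|B_{2r}|.
\end{equation}
Since $n\geq2$, the annulus $S$ is connected and supports Poincar\'e inequalities with constant $cr$. Choose $p\in\R^N$ with $|p|\le M$ such that $\phi(v)(u-p)$ has zero mean on $S$. By \eqref{e:phi} applied to $(u-p,v)$,
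\begin{equation}\label{e:wP}
\int_Sv^2|u-p|\dd x\le\int_S|\phi(v)(u-p)|\dd x\le crF(u,v,S).
\end{equation}
Let $t$ be the mean of $v$ on $S$. Take radial cut-off functions $\varphi_1,\varphi_2$ with gradients bounded by $c/r$. The function $\varphi_1$ rises from $0$ to $1$ between the radii $3r/2$ and $7r/4$, and $\varphi_2$ does so between $5r/4$ and $3r/2$. Set
\[
u':=p+\varphi_1(u-p),\qquad v':=t+\varphi_2(v-t).
\]
We have $v'=v$ wherever $\nabla u'\neq0$. So \eqref{e:wP} bounds the volume term by $cF(u,v,S)+C|B_{2r}|$. The inequalities of Jensen and Poincar\'e give
\[
\int_{B_{2r}}(1-v')^2\le c\int_S(1-v)^2,\qquad\int_{B_{2r}}|\nabla v'|^2\le c\int_S|\nabla v|^2 .
\]
This proves \eqref{e:ext} with a constant $c_1\ge2$ independent of $r$ and $\eps$.

\smallskip
\emph{Step 2.} Define $\theta$ by $2^{-\theta}=1-1/c_1$. Let $I:=\lfloor\log_2(b/a)\rfloor$ and $e_i:=F(u,v,B_{2^ia}\setminus B_a)$. Suppose that $c_1(e_{i+1}-e_i)\le e_{i+1}$ for some $1\le i<I$. Then Step 1 with $r=2^ia$ gives a pair whose energy in $B_b$ is at most $F(u,v,B_b\setminus B_a)+C|B_b|$. Otherwise $e_i\le2^{-\theta}e_{i+1}$ for all these $i$, so that $e_1\le(4a/b)^\theta e_I$. In this case we use Step 1 with $r=a$.
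\end{proof}

We now describe the sets that repeated use of this lemma can remove. Let $m\ge3$, $\beta\geq1$ and $J\geq2$ be integers, and set
\[
\mu:=m+1,\qquad q_k:=(J+k)^\beta,\qquad L_0:=1,\qquad L_{k+1}:=q_kL_k .
\]
We always take $J$ so large that
\begin{equation}\label{e:q}
q_k\ge48\mu\sqrt n\quad\text{and}\quad q_{k+1}\le2q_k\qquad\text{for all }k\geq0.
\end{equation}
Given $X_0\subset\Z^n$, define $X_k\subset L_k\Z^n$ recursively. A point $z\in L_{k+1}\Z^n$ belongs to $X_{k+1}$ if there are $x,y\in X_k$ with
\begin{equation}\label{e:X}
|x-z|_\infty\le2L_{k+1},\qquad|y-z|_\infty\le2L_{k+1},\qquad|x-y|_\infty>4\mu L_k.
\end{equation}
Put $Z_k:=X_k+[-\mu L_k,\mu L_k]^n$. We call $X_0$ \emph{$(m,\beta,J)$-sparse} if
\begin{equation}\label{e:sparse}
\#\big(X_k\cap[-tL_k,tL_k]^n\big)\le q_k^{-4n}(2t+1)^n\qquad\text{for all integers }k,t\ge0.
\end{equation}

\begin{proposition}\label{p:remove}
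For $M\ge1$, $m\ge3$ and $\gamma\in(0,1)$ there are $\beta$ and $J_0$ with the following property. Let $X_0$ be $(m,\beta,J)$-sparse with $J\ge J_0$, and let $U\Subset V\subset[-\Lambda,\Lambda]^n$ be open sets. There is $s_0>0$ such that, for all $s<s_0$, $\eps>0$ and $h\in\calF(C)$, every pair $(u,v)$ on $V$ with $|u|\le M$ admits a pair $(u',v')$ on $V$ with
\[
F^h_\eps(u',v',U)\le(1+\gamma)F^h_\eps(u,v,V\setminus sZ_0)+\gamma\Lambda^n,\qquad\|u'-u\|_{L^1(V)}\le\gamma\Lambda^n.
\]
\end{proposition}

\begin{proof}
Choose $\beta$ with $\beta\theta\ge2$, where $\theta$ is given by Lemma~\ref{l:fill}.

\smallskip
\emph{Step 1: islands.} Call $x\in X_k$ \emph{isolated} if every $y\in X_k$ with $|y-x|_\infty\le\frac32L_{k+1}$ satisfies $|y-x|_\infty\le4\mu L_k$. If $x$ is not isolated, a nearest point of $L_{k+1}\Z^n$ belongs to $X_{k+1}$, and hence $x+[-\mu L_k,\mu L_k]^n\subset Z_{k+1}$.

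Let $Y_k$ be a maximal set of isolated points whose mutual $|\cdot|_\infty$-distances exceed $4\mu L_k$. These distances then exceed $\frac32L_{k+1}$. Put $a_k:=6\mu\sqrt nL_k$ and $b_k:=L_{k+1}/2$, so that $4a_k\le b_k$. The balls $B_{b_k}(x)$, $x\in Y_k$, are disjoint, and
\begin{equation}\label{e:islands}
Z_k\setminus Z_{k+1}\subset\bigcup_{x\in Y_k}B_{a_k}(x),\qquad Z_k\cap B_{b_k}(x)\subset B_{a_k}(x)\quad\text{for }x\in Y_k.
\end{equation}
The first inclusion follows from the maximality of $Y_k$. For the second, suppose that the cube around $y\in X_k$ meets $B_{b_k}(x)$. Then $|y-x|_\infty\le\frac32L_{k+1}$, and therefore $|y-x|_\infty\le4\mu L_k$.

\smallskip
\emph{Step 2: counting.} For small $s$ define $K$ by $L_{K+1}<\Lambda/s\le L_{K+2}$. As $s\to0$ we have $K\to\infty$ and $sL_K\le\Lambda/q_K\to0$. By \eqref{e:sparse}, for $k\le K$,
\begin{equation}\label{e:count}
\#\big(sX_k\cap[-\Lambda,\Lambda]^n\big)\le q_k^{-4n}\Big(\frac{5\Lambda}{sL_k}\Big)^n.
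\end{equation}
For $k=K$ the right-hand side is at most $q_K^{-4n}(5q_Kq_{K+1})^n<1$, so $sX_K\cap V=\emptyset$. Let
\[
V_k:=\{x\in V:\dist(x,\partial V)>s(L_1+\dots+L_k)\},\qquad V_0:=V .
\]
Since $L_1+\dots+L_K\le2L_K$, we have $U\subset V_K\setminus sZ_K$ for small $s$.

\smallskip
\emph{Step 3: filling.} Start from $(u_0,v_0):=(u,v)$. For $k<K$ we obtain $(u_{k+1},v_{k+1})$ from $(u_k,v_k)$ by applying Lemma~\ref{l:fill}, with radii $sa_k$ and $sb_k$, in every ball $sB_{b_k}(x)$, $x\in Y_k$, which meets $V_{k+1}$. These balls lie in $V_k$. By \eqref{e:count} their total volume is at most $(5\Lambda)^nq_k^{-3n}$. By \eqref{e:islands} they cover $V_{k+1}\cap s(Z_k\setminus Z_{k+1})$, and the corresponding annuli do not meet $sZ_k$. Hence $e_k:=F^h_\eps(u_k,v_k,V_k\setminus sZ_k)$ satisfies
\[
e_{k+1}\le\Big(1+\frac{c_1(48\mu\sqrt n)^\theta}{(J+k)^2}\Big)e_k+C(5\Lambda)^nq_k^{-3n}.
\]
Also $|u_{k+1}|\le M$ and $\|u_{k+1}-u_k\|_{L^1}\le2M(5\Lambda)^nq_k^{-3n}$. As $J\to\infty$, the product of the factors in brackets tends to $1$ and $\sum_kq_k^{-3n}\to0$. So $(u',v'):=(u_K,v_K)$ has the required properties if $J_0$ is large.
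\end{proof}

\section{Stochastic homogenisation}

In this section $F_j:=F^{f_{\delta_j}}_{\eps_j}$, and $F^\ell\homm(u,A)$ stands for $F^\ell\homm(u,1,A)$.

\subsection{The regime \texorpdfstring{$\eps\ll\delta$}{of thin interfaces}}

\begin{proof}[Proof of Theorem~\ref{t:formulas}(iii) and Theorem~\ref{t:main}(iii)]
Fix $\omega$ for which (U) and the results of Section~\ref{s:comparable} hold. Let $\eps_j/\delta_j\to0$, $M_0\ge1$ and $\gamma>0$. For $0<\ell<\infty$ the sequence $F^{f_{\delta_j}}_{\ell\delta_j}$ $\Gamma$-converges to $F^\ell\homm$. We apply Proposition~\ref{p:width} and Lemma~\ref{l:transfer}(i), with $k$ large and $M=2^kM_0$. This gives $\ell_0>0$ such that, for all $\ell,\ell'\in(0,\ell_0)$, $A\in\corA$ and $|u|\le M_0$,
\begin{align}
F^{\ell'}\homm(u,A)&\le(1+\gamma)F^\ell\homm(u,A)+\gamma|A|,\label{e:c1}\\
F''(u,A)&\le(1+\gamma)F^\ell\homm(u,A)+\gamma|A|,\label{e:c2}\\
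F^\ell\homm(u,A)&\le(1+\gamma)F'(u,A)+\gamma|A|.\label{e:c3}
\end{align}
In \eqref{e:c1} take $u=u_{\zeta,\nu}$ and $A=Q^\nu_\rho$, divide by $\rho^{n-1}$, and let $\rho\to0$. We get $g_{\ell'}\le(1+\gamma)g_\ell$ for $|\zeta|\le M_0$. For $|\zeta|\ge M_0$, \eqref{e:gbounds} gives $g_{\ell'}\le(1+2C/M_0)g_\ell$. Thus $\log g_\ell$ is uniformly Cauchy on $\{\zeta\ne0\}$ as $\ell\to0$. This proves Theorem~\ref{t:formulas}(iii).

It follows that there are numbers $a_\ell\to1$ with $a_\ell^{-1}F^0\homm\le F^\ell\homm\le a_\ell F^0\homm$. Letting $\ell\to0$ and then $\gamma\to0$ in \eqref{e:c2} and \eqref{e:c3} gives $F'=F''=F^0\homm$ on $L^\infty$. Hence $F''\le a_\ell F^\ell\homm$ and $F^\ell\homm\le a_\ell F'$ on $L^\infty$. By Lemma~\ref{l:transfer}(ii) both inequalities extend to $L^1$, and we let $\ell\to0$.
\end{proof}

\subsection{The regime \texorpdfstring{$\delta\ll\eps$}{of fast oscillations}}
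For a cube $Q$ set
\[
D(Q):=\max\{d(f,f\homm;Q),\,d(f\homm,f;Q)\}.
\]

\begin{lemma}\label{l:D}
Almost surely, $D(RQ)\to0$ as $R\to\infty$ for every cube $Q$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\overline E$ be the functional \eqref{e:ADM} with $h=f\homm$. We claim that almost surely $E^{f_\delta}(\cdot,Q)$ $\Gamma$-converges to $\overline E$ on $BV(Q,\R^N)$. Results of this type are known \cite{AML,RZ}; we deduce the claim from Theorem~\ref{t:CFZ} in order to match our hypotheses.

Let $u$ be continuous and piecewise affine. Cover $Q$, up to a set of measure at most $\rho$, by finitely many disjoint cubes of side at most $\rho$ on which $u$ is affine. On each of them replace $u$ by an almost minimiser of $E^{f_\delta}$ with the same boundary values. By Theorem~\ref{t:CFZ}(a) the energies are at most $E^{f\homm}(u,Q)+O(\rho)$ in the limit. By the Poincar\'e inequality the new functions stay within $O(\rho)$ of $u$ in $L^1$. Letting $\rho\to0$, and then using density and relaxation, gives the upper bound.

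For the lower bound, note that $tE^{f_\delta}(u,Q)=F^{tf_\delta}_\delta(u,1,Q)$, and apply Theorem~\ref{t:CFZ}(b) to $tf$ for rational $t>0$. The lower $\Gamma$-limit of $E^{f_\delta}$ is then at least $\calI[f\homm,g^t](\cdot,1,Q)$, where $g^t(\zeta,\nu):=t^{-1}g_1(t\zeta,\nu)$. As $t\to0$ the staircases $t\zeta\lfloor\lambda x\cdot\nu/t\rfloor$ converge to $\lambda(\zeta\otimes\nu)x$. So the lower semicontinuity of $F^1\homm(\cdot,Q_1^\nu)$ gives
\[
f\homm(\lambda\zeta\otimes\nu)\le f\homm(0)+\lambda\liminf_{t\to0}g^t(\zeta,\nu).
\]
Letting $\lambda\to\infty$ we find $\liminf_{t\to0}g^t(\zeta,\nu)\ge f^\infty\homm(\zeta\otimes\nu)$. Fatou's lemma completes the proof of the claim. The claim also holds with $f^\infty$ in place of $f$.

\smallskip
\emph{Step 2.} Let $R_j\to\infty$, and let $(h_j,h_j')$ be either $(f_{1/R_j},f\homm)$ for all $j$ or $(f\homm,f_{1/R_j})$ for all $j$. By scale invariance it suffices, given $u_j\in W^{1,1}(Q,\R^N)$ with zero mean, to find $w_j$ for which the quotient in \eqref{e:d} tends to $0$ along a subsequence. Put $t_j:=\int_Q|\nabla u_j|\dd x$.

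If $(t_j)$ is bounded, we may assume $u_j\to u\in BV$. Both $E^{h_j}$ and $E^{h'_j}$ $\Gamma$-converge to $\overline E$, so a recovery sequence $(w_j)$ for $u$ relative to $E^{h'_j}$ works.

If $t_j\to\infty$, we apply the previous case to the recession functions and to $u_j/t_j$, and multiply the resulting functions by $t_j$. Both integrands differ from their recession functions by at most $T$. So the numerator in \eqref{e:d} is at most $o(t_j)+2T|Q|$, while the denominator is at least $t_j/C$.
\end{proof}

Assume (M) from now on. Each $E^h(\cdot,Q)$ is continuous on the separable space $W^{1,1}$, so $m^f_{\rm b}(\xi,Q)$ is $\calT_Q$-measurable. The bounded variables $r^{-n}m_{\rm b}^f(\xi,Q_r)$ and $r^{-n}m_{\rm b}^f(\xi,Q_r(2re_1))$ have covariance $O(\mathfrak a(r))$, and both converge almost surely to $f\homm(\xi)$. Thus $f\homm(\xi)$ has variance zero, and we may regard $f\homm$ as deterministic.

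It follows that $D(Q)$ is stationary under integer translations of $Q$. It is also $\calT_Q$-measurable. Indeed, the infimum of the numerator in \eqref{e:d} is a Lipschitz function of $(E^h(u,Q),u)\in\R\times L^1$, so $u$ and $w$ may be restricted to a countable dense subset of $W^{1,1}$.

\begin{proposition}\label{p:sparse}
Let $m\ge3$, $\beta,J_0\in\N$ and $\kappa,\gamma>0$. There are integers $J\ge J_0$ and $R\ge1$ such that the random set
\[
X_0:=\big\{z\in\Z^n:D\big(R(z+(0,m+1)^n)\big)\ge\kappa\big\}
\]
is $(m,\beta,J)$-sparse with probability at least $1-\gamma$.
\end{proposition}

\begin{proof}
Take $J\geq J_0$ so large that \eqref{e:q} holds, that $c_n\sum_kq_k^{-4n}\le\gamma$, and that
\[
\mathfrak a(L)\le(\log L)^{-16n\beta}\qquad\text{for all }L\ge e^J .
\]
By stationarity, $p_k:=P(x\in X_k)$ does not depend on $x\in L_k\Z^n$. By Lemma~\ref{l:D} we can fix an integer $R\ge e^J$ with $p_0\le q_0^{-8n}$. We prove by induction that $p_k\le q_k^{-8n}$ for all $k$.

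The event $\{x\in X_k\}$ belongs to $\calT_Q$ for $Q=Q_{2\mu RL_k}(Rx)$. This is clear for $k=0$, and it propagates because $2L_{k+1}+\mu L_k\le\mu L_{k+1}$. For given $z$, at most $(5q_k)^{2n}$ couples of points of $L_k\Z^n$ satisfy \eqref{e:X}. Therefore
\[
p_{k+1}\le(5q_k)^{2n}\big(p_k^2+\mathfrak a(2\mu RL_k)\big).
\]
Since $\log(2\mu RL_k)\ge J+k$, we have $\mathfrak a(2\mu RL_k)\le q_k^{-16n}$. By \eqref{e:q},
\[
p_{k+1}\le2\cdot5^{2n}q_k^{-14n}\le(2q_k)^{-8n}\le q_{k+1}^{-8n}.
\]
Finally, apply the maximal inequality to the action $(\tau_{RL_kz})_{z\in\Z^n}$ and to the indicator of $\{0\in X_k\}$. The probability that \eqref{e:sparse} fails at level $k$ for some $t$ is at most $c_nq_k^{4n}p_k\le c_nq_k^{-4n}$. We sum over $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(ii)]
For each integer $m\ge3$ we make three choices, in this order.
\begin{enumerate}[label=(\arabic*),leftmargin=2.5em]
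\item Lemma~\ref{l:integrand}, with $M=m$ and $\gamma=\gamma_m$, gives $\eta$, $M'$ and $\kappa$.
\item Proposition~\ref{p:remove}, with the bound $M'$ and $\gamma=2^{-m}$, gives $\beta$ and $J_0$.
\item Proposition~\ref{p:sparse}, with $\gamma=2^{-m}$, gives $J$, $R$ and the random set $X_0$.
\end{enumerate}
By the Borel--Cantelli lemma, almost surely the set $X_0$ associated with $m$ is sparse for all large $m$. Fix such an $\omega$. Nothing so far depends on $(\eps_j)$ or $(\delta_j)$.

Let $\eps_j/\delta_j\to\infty$ and $G_j:=F^{f\homm}_{\eps_j}$. We show that $(G_j)$ is $(M,0)$-dominated by $(F_j)$ for every $M$. Let $U$, $A$, $(u_j,v_j)$ and $e$ be as in Definition~\ref{d:dom}, and choose $V$ and $\Lambda$ with $U\Subset V\Subset A\subset[-\Lambda,\Lambda]^n$. Fix a large $m\ge M$ and put $s_j:=R\delta_j$.

For large $j$ the $(s_j,m)$-blocks have side at most $\kappa\eps_j$. If a block $Q=s_j(z+(0,m+1)^n)$ is not contained in $s_jZ_0$, then $z\notin X_0$. By scale invariance, $d(f_{\delta_j},f\homm;Q)<\kappa$ for such a block. So Lemma~\ref{l:integrand} provides the substitutes required in case (a) of Lemma~\ref{l:glue}, with $Z=s_jZ_0$ and with $V$ in the role of $U$. The glued function is bounded by $M'$, so Proposition~\ref{p:remove} applies to the glued pair. We obtain pairs $(u'_j,v'_j)$ with
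\begin{gather*}
\limsup_jG_j(u'_j,v'_j,U)\le(1+2^{-m})\Big(e+\frac cm(e+|A|)\Big)+2^{-m}\Lambda^n,\\
\limsup_j\|u_j'-u_j\|_{L^1(U)}\le2^{-m}\Lambda^n,
\end{gather*}
where $c=c(n,C)$. Letting $m\to\infty$ slowly with $j$ proves the domination.

The definition of $D$ is symmetric, so the same argument shows that $(F_j)$ is $(M,0)$-dominated by $(G_j)$. By \eqref{e:iterated} and Lemma~\ref{l:transfer}(i), with $k\to\infty$, we get $F''\le F^\infty\homm\le F'$ on $L^\infty$. Lemma~\ref{l:transfer}(ii) extends these inequalities to $L^1$.
\end{proof}

\section{An ergodic medium without a limit}

Like the examples of \cite{MW2}, our medium contains rare slabs. The mechanism is different, however. With linear growth, a slab of uniformly weak material would already lower $f\homm$. We therefore use laminated slabs which preserve a lower bound for $f\homm$, and gain energy from the strict concavity of $\Theta$.

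Fix $\zeta$ with $|\zeta|=1$ and let $u_0:=u_{\zeta,e_n}$. For a smooth function $\Psi=\Psi(y_1,y_n)$ with $|\nabla\Psi|\le\frac12$ set
\[
b_\Psi:=(1+\partial_1\Psi)e_n-(\partial_n\Psi)e_1,\qquad f^\Psi(y,\xi):=|b_\Psi(y)|\,|\xi| .
\]

\begin{lemma}\label{l:calib}
Let $\Psi$ be periodic in all variables with a common period, let $\eps_j\to0$ and let $\eps_j/\delta_j\to\infty$. Then
\[
\liminf_{j\to\infty}\ \inf_{(u,v)}\Big\{F_{\eps_j}^{f^\Psi_{\delta_j}}(u,v,Q_1)+2\|u-u_0\|_{L^1(Q_1)}\Big\}\ge\Theta(1).
\]
\end{lemma}

\begin{proof}
The field $b_\Psi$ is divergence free and has mean $e_n$. If $u(y)=\xi y$ on $\partial Q_r$, then
\[
E^{f^\Psi}(u,Q_r)\ge\Big|\int_{Q_r}(\nabla u)b_\Psi\dd y\Big|=\Big|\xi\int_{Q_r}b_\Psi\dd y\Big| .
\]
Hence $f^\Psi\homm(\xi)\ge|\xi e_n|$.

Consider a pair on $Q_1$ and a segment parallel to $e_n$ crossing $Q_1$, on which the pair is absolutely continuous. Let $\varrho$ be the integral of $|u-u_0|+1-v$ over the segment. There are heights $s_-<0<s_+$ at which the values of this function add up to at most $2\varrho$. If $t$ is the minimum of $v$ between them, then
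\[
\int\big(v^2|\partial_nu|+2(1-v)|\partial_nv|\big)\dd x_n\ge t^2+2(1-t)^2-2\varrho\ge\Theta(1)-2\varrho .
\]
We integrate over the segments and use \eqref{e:iterated}. For the integrand $f^\Psi$ this gives
\[
F^\infty\homm(u,Q_1)+2\|u-u_0\|_{L^1(Q_1)}\ge\Theta(1)\qquad\text{for every }u.
\]
In the infimum of the statement we may assume $|u|\le1$, since projecting onto the unit ball increases neither term. Almost minimisers are then precompact by \eqref{e:phi}. We conclude by Theorem~\ref{t:main}(ii), which applies after rescaling the period to $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:counter}]
\emph{Step 1: periodic approximations.} Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $[-1,1]$, supported in $[-3,3]$, and such that $|\chi'|\le1$. We construct indices $i_1<j_1<i_2<j_2<\dots$, integers $L_k$, and functions $\Psi_k$ of period $\Pi_k:=8\cdot4^kL_k$. We start from $\Psi_0:=0$ and $\Pi_0:=1$.

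At stage $k$, let $L_k$ be the least multiple of $\Pi_{k-1}$ with $\delta_{i_k}L_k\ge k\eps_{i_k}$. We choose $i_k$ so large that
\begin{equation}\label{e:choice}
\delta_{i_k}\Pi_k\le1/k\qquad\text{and, if }k\geq2,\qquad L_k\ge\max\{1/\delta_{i_{k-1}},1/\delta_{j_{k-1}}\}.
\end{equation}
This is possible because $\delta_{i_k}L_k\le k\eps_{i_k}+\delta_{i_k}\Pi_{k-1}$ and $\eps_j/\delta_j\to\infty$. Let $\chi_k$ be the $\Pi_k$-periodic function which equals $\chi(t/(2^kL_k))$ for $|t|\le\Pi_k/2$, and set
\[
\Psi_k(y):=(1-\chi_k(y_n))\Psi_{k-1}(y)+\chi_k(y_n)\frac{L_k}{8\pi}\sin\frac{2\pi y_1}{L_k}.
\]
By induction $|\Psi_k|\le L_k/(8\pi)$, $|\partial_1\Psi_k|\le\frac14$ and $|\partial_n\Psi_k|\le\sum_{i=1}^k2^{-i}/(4\pi)$. Hence $|\nabla\Psi_k|\le\frac12$. Finally, by Lemma~\ref{l:calib} we choose $j_k>i_k$ such that the infimum in that lemma, at $j=j_k$, is at least $\Theta(1)-1/k$ for each of the finitely many integer translates of $\Psi_k$.

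\smallskip
\emph{Step 2: the random medium.} Let $\Omega$ be the inverse limit of the groups $\Z^n/\Pi_k\Z^n$, with its completed Haar measure. The group $\Z^n$ acts on $\Omega$ by translations. Its image is dense, so the action is ergodic. Write $\omega=(\omega_k)_k$.

The probability that $\chi_k(\cdot+\omega_k\cdot e_n)$ does not vanish identically on $[-L_k,L_k]$ is at most $(6\cdot2^kL_k+2L_k+1)/\Pi_k\le2^{1-k}$. By the Borel--Cantelli lemma, almost surely the functions $\Psi_k(\cdot+\omega_k)$ are eventually independent of $k$ on every compact set. This event is invariant. On it we let $\Psi(\omega,\cdot)$ be the limit, and elsewhere we set $\Psi(\omega,\cdot):=0$. Then $f(\omega):=f^{\Psi(\omega)}$ is an ergodic stationary random integrand of the required form. Moreover, almost surely and for all large $k$,
\[
\Psi(\omega,\cdot)=\Psi_k(\cdot+\omega_k)\qquad\text{on }\{|y_n|\le L_{k+1}\}.
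\]
By \eqref{e:choice} this strip contains $Q_{1/\delta_{i_k}}$ and $Q_{1/\delta_{j_k}}$. The choice of $j_k$ therefore gives $F''(u_0,Q_1)\ge\Theta(1)$.

\smallskip
\emph{Step 3: a cheaper interface.} Let $k$ be large and write $\eps=\eps_{i_k}$, $\delta=\delta_{i_k}$. There is $h_k$ with $|h_k|\le\delta\Pi_k\le1/k$ such that, on $Q_1\cap\{|x_n-h_k|<\delta L_k\}$, the coefficient of $f_\delta$ equals
\[
a_k(x_1):=1+\frac14\cos\frac{2\pi(x_1/\delta+\omega_k\cdot e_1)}{L_k}.
\]
Let $t_k:=2/(2+a_k)$, which is the minimiser in \eqref{e:Theta} for $s=a_k$, and define
\[
u_k:=\zeta\min\Big\{1,\frac{(x_n-h_k)^+}{\eps^2}\Big\},\qquad v_k:=1-(1-t_k(x_1))e^{-|x_n-h_k|/\eps}.
\]
Then $(u_k,v_k)\to(u_0,1)$ in $L^1(Q_1)$. Where $\nabla u_k\ne0$ the coefficient is $a_k$ and $v_k\le t_k+\eps$. Also $\eps|t_k'|\le c\eps/(\delta L_k)\le c/k$. Integrating in $x_n$ we find
\[
F^{f_\delta}_\eps(u_k,v_k,Q_1)\le\int_{-1/2}^{1/2}\big((t_k+\eps)^2a_k+2(1-t_k)^2\big)\dd x_1+\frac c{k^2}.
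\]
The period $\delta L_k$ of $a_k$ tends to $0$. By the strict concavity of $\Theta$,
\[
F'(u_0,Q_1)\le\int_0^1\Theta\Big(1+\frac14\cos2\pi s\Big)\dd s<\Theta(1)\le F''(u_0,Q_1).\qedhere
\]
\end{proof}

\begin{remark}
The limit in Theorem~\ref{t:main} does depend on $\ell$. The periodic integrand $(1+\frac14\cos2\pi y_1)|\xi|$ satisfies (M) and (U), and is of the form $f^\Psi$. For it, Lemma~\ref{l:calib} and the test functions of Step 3 give $g_0(\zeta,e_n)<\Theta(1)\le g_\infty(\zeta,e_n)$ when $|\zeta|=1$.
\end{remark}

\end{document}
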